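\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\FF{\mathbb F}
\newcommand\ol[1]{\overline{#1}}
\newcommand\adhit{\triangleright}
\newcommand\inv{^{-1}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\rCl{\underline{\operatorname{Cl}}}

\begin{document}
\title[Indicators through sums of roots]{Higher Frobenius-Schur indicators for doubles of finite groups through sums of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 20C15, 20D06}
\keywords{Frobenius-Schur indicator, Drinfeld double, $FSZ$-group}

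\begin{abstract}
We give a short proof of Schauenburg's formula, which expresses the higher Frobenius-Schur indicators for the Drinfeld double of a finite group by characters of centralizers. The numbers to be counted are the coefficients of a single product $RR^*$ in the group algebra, where $R$ is the sum of the $m$-th roots of a group element, and the formula follows by applying Schur's lemma to $R$. No class multiplication coefficients occur, and no earlier indicator formula is assumed. The same element yields the criterion for rationality of the indicators. We also show by hand that the double of $G_2(5)$ has an irrational fifth indicator, a fact previously established by computer.
\end{abstract}
\maketitle

\section{Introduction}

A reader who knows the formula discussed here may doubt that it needs another proof, since the existing one is elementary. Let us recall the situation. The simple modules over the Drinfeld double $D(G)$ of a finite group come from pairs $(g,\eta)$, with $\eta$ an irreducible character of the centralizer of $g\in G$. Kashina, Sommerh\"auser and Zhu \cite{KSZ} reduced the calculation of their higher Frobenius-Schur indicators to counting the solutions $x$ of $x^m=(gx)^m=z$. Schauenburg \cite{Sch} saw that this count should be read as a class function of $g$ on the centralizer of $z$, and expanded it into irreducible characters. The resulting indicator formula, Theorem~\ref{thm:main} below, works with character tables instead of group elements.

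What is there to simplify?

The proof in \cite{Sch} cuts the set of $m$-th roots of $z$ into conjugacy classes and writes the count as a double sum of class multiplication coefficients. It inserts Burnside's formula for each coefficient, passes back from classes to elements, and rearranges the resulting triple sum until a squared absolute value appears. But the roots need not be cut apart in the first place. If $R$ is their sum in the group algebra and $R^*$ the sum of their inverses, then the counting function simply \emph{is} the product $RR^*$. The square is present from the start, and one application of Schur's lemma finishes the calculation. Further, \cite{Sch} quotes the indicator formula for a pair $(g,\eta)$ and converts it into a sum over commuting pairs. We obtain that sum directly from the definition, so that the other versions are just ways of grouping its terms. The whole proof is in Sections~\ref{sec:count} and~\ref{sec:ind}.

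The ingredients are not new. Applying Schur's lemma to central elements is the classical device behind Burnside's formula itself; see \cite[Chs.~2 and~3]{Is}. For linear characters, the evaluation of $RR^*$ amounts to a lemma of Keilberg \cite[Lem.~3.1]{K2}. The short calculation with the integral of $D(G)$ goes back to \cite{KSZ}, and we give it essentially as Etingof does in \cite[\S2.2]{Et}. The gain lies in the steps that can be left out.

The main application in \cite{Sch} concerns $FSZ$-groups, the groups for which all indicators of the double are integers. Iovanov, Mason and Montgomery \cite{IMM} had asked whether all finite simple groups are of this kind. Schauenburg derived a rationality criterion from his formula and found with GAP that $G_2(5)$ is a counterexample. Keilberg gave a second proof, also by GAP \cite[Thm.~4.1]{K1}. We deduce the criterion in Section~\ref{sec:rat}, and treat $G_2(5)$ without a computer in Section~\ref{sec:G2}. A trace of a $2\times2$ matrix confines the count to a Sylow subgroup, where it comes down to one linear equation over $\FF_5$. We do not know of an earlier proof by hand for this group. The closest work is Keilberg's treatment of a family of symplectic groups \cite{K2}, in which $p$-th powers are likewise governed by products of superdiagonal entries.

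We do not repeat the machine surveys of symmetric groups and of the other small simple groups reported in \cite{Sch}, and we make no claim about them.

\section{Notation and conventions}

Let $G$ be a finite group. We put $t\adhit x=txt\inv$, and write $x^G$ for the conjugacy class and $o(x)$ for the order of $x$. The symbol $\rCl(G)$ stands for a set of class representatives, and $C_G(h,z)=C_G(h)\cap C_G(z)$. Characters are extended linearly to the group algebra, and $\langle\cdot,\cdot\rangle$ is the usual scalar product of class functions.

The double $D(G)$ has the basis $x\delta_h$ for $x,h\in G$. Here the $\delta_h$ are orthogonal idempotents with sum $1$, and
\[
x\delta_h=\delta_{x\adhit h}\,x,\qquad \Delta(x)=x\otimes x,\qquad \Delta(\delta_h)=\sum_{h_2h_1=h}\delta_{h_1}\otimes\delta_{h_2}.
\]
Its normalized integral is $\Lambda=|G|\inv\sum_{x\in G}x\delta_1$. For $m\geq1$, the $m$-th indicator of a module $V$ is by definition \cite{LM,KSZ} the trace on $V$ of
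\[
\Lambda^{[m]}=\Lambda_{(1)}\cdots\Lambda_{(m)}.
\]

The character of $V$ is the function $\Xi(h,z)=\tr_V(z\delta_h)$ on pairs of commuting elements. It is invariant under simultaneous conjugation, and we denote the indicator by $\nu_m(\Xi)$. If $V$ is the module attached to $g\in G$ and a character $\eta$ of $C_G(g)$, then $\delta_hV=0$ for $h\notin g^G$, and $\delta_gV$ affords $\eta$. Thus
\begin{equation}\label{eq:Xi}
\Xi(h,z)=\begin{cases}\eta(t\adhit z)&\text{if }t\adhit h=g,\\ 0&\text{if }h\notin g^G.\end{cases}
\end{equation}
In this case we also write $\nu_m(g,\eta)$. The simple modules are those with $\eta$ irreducible.

\section{Counting pairs of roots}\label{sec:count}

For $g,z\in G$ and an integer $m$ put
\[
\gamma_m^z(g)=|\{x\in G\mid x^m=(gx)^m=z\}|,\qquad R_m^z=\sum_{x^m=z}x\in\CC G .
\]
The $m$-th roots of $z$ lie in $C_G(z)$ and are permuted by conjugation with elements of $C_G(z)$. So $R_m^z$ is a central element of $\CC[C_G(z)]$. Let $w_m^z$ be the characteristic function of the set of these roots, regarded as a class function on $C_G(z)$.

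\begin{Lem}\label{lem:count}
The function $\gamma_m^z$ vanishes outside $C_G(z)$. On $C_G(z)$ we have $\gamma_m^z=\sum_{\chi\in\Irr(C_G(z))}\beta_m(z,\chi)\chi$, where
\begin{equation}\label{eq:beta}
\beta_m(z,\chi)=\frac{|\chi(R_m^z)|^2}{|C_G(z)|\,\chi(1)}=|C_G(z)|\,\frac{|\langle\chi,w_m^z\rangle|^2}{\chi(1)}.
\end{equation}
\end{Lem}

\begin{proof}
Write $C=C_G(z)$, $R=R_m^z$ and $R^*=\sum_{x^m=z}x\inv$. Since $yx\inv=g$ means $y=gx$, we have
\[
RR^*=\sum_{x^m=y^m=z}yx\inv=\sum_{g\in G}\gamma_m^z(g)\,g .
\]
This element is central in $\CC C$, so $\gamma_m^z$ is supported on $C$ and is a class function there. By Schur's lemma, $R$ acts as the scalar $\chi(R)/\chi(1)$ in the representation affording $\chi\in\Irr(C)$. Hence
\[
|C|\,\langle\chi,\gamma_m^z\rangle=\chi(RR^*)=\frac{\chi(R)}{\chi(1)}\,\chi(R^*)=\frac{|\chi(R)|^2}{\chi(1)} .
\]
The result is real, so $\langle\chi,\gamma_m^z\rangle$ is the coefficient of $\chi$ in $\gamma_m^z$. Finally, $\chi(R)=|C|\langle\chi,w_m^z\rangle$.
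\end{proof}

\section{Indicator formulas for the double}\label{sec:ind}

The following theorem contains \cite[Cor.~4.2 and Lem.~4.3]{Sch}.

\begin{Thm}[Schauenburg]\label{thm:main}
For every character $\Xi$ of $D(G)$ we have
\begin{equation}\label{eq:pairs}
\nu_m(\Xi)=\frac1{|G|}\sum_{hz=zh}\gamma_m^z(h)\,\Xi(h,z).
\end{equation}
For $g\in G$ and a character $\eta$ of $C_G(g)$ we have
\begin{equation}\label{eq:main}
\begin{split}
\nu_m(g,\eta)&=\frac1{|C_G(g)|}\sum_{z\in C_G(g)}\gamma_m^z(g)\,\eta(z)\\
&=\frac1{|C_G(g)|}\sum_{z\in\rCl(C_G(g))}|z^{C_G(g)}|\,\gamma_m^z(g)\,\eta(z).
\end{split}
\end{equation}
In these formulas,
\begin{equation}\label{eq:gamma}
\gamma_m^z=|C_G(z)|\sum_{\chi\in\Irr(C_G(z))}\frac{|\langle\chi,w_m^z\rangle|^2}{\chi(1)}\,\chi .
\end{equation}
\end{Thm}

\begin{proof}
By definition,
\[
|G|\,\Lambda^{[m]}=\sum_{x\in G}\ \sum_{h_m\cdots h_1=1}x\delta_{h_1}\cdots x\delta_{h_m}.
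\]
Put $h=h_m$ and move all factors $x$ to the left. A summand vanishes unless $h_i=x^{m-i}\adhit h$ for all $i$. In that case it equals $x^m\delta_h$, and $h_m\cdots h_1=(hx)^mx^{-m}$. Therefore
\[
|G|\,\Lambda^{[m]}=\sum_{(hx)^m=x^m}x^m\delta_h=\sum_{h,z}\gamma_m^z(h)\,z\delta_h .
\]
By Lemma~\ref{lem:count} only commuting pairs contribute, and \eqref{eq:gamma} holds. Taking traces gives \eqref{eq:pairs}.

The summand in \eqref{eq:pairs} is invariant under simultaneous conjugation. For the character \eqref{eq:Xi}, each of the $|G|/|C_G(g)|$ conjugates $h$ of $g$ therefore contributes the same as $h=g$, and the other $h$ contribute nothing. This is \eqref{eq:main}.
\end{proof}

The right-hand sides depend only on $m$ modulo $\exp(G)$, so the theorem also covers the periodic extension of the indicators to all integers $m$.

For practical use one wants only one character table for each conjugacy class of $G$, as in \cite[Prop.~5.1]{Sch}. This is another grouping of the same sum.

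\begin{Cor}
For any set $\underline P$ of representatives of the commuting pairs under simultaneous conjugation,
\[
\nu_m(\Xi)=\sum_{(h,z)\in\underline P}\frac{\gamma_m^z(h)\,\Xi(h,z)}{|C_G(h,z)|}.
\]
In particular, choosing $t_h$ with $t_h\adhit h=g$ for each $h\in g^G$, we have
\[
\nu_m(g,\eta)=\frac1{|C_G(g)|}\sum_{z\in\rCl(G)}\ \sum_{\substack{h\in\rCl(C_G(z))\\ h\in g^G}}|z^{C_G(h)}|\,\gamma_m^z(h)\,\eta(t_h\adhit z).
\]
\end{Cor}

\begin{proof}
The orbit of $(h,z)$ has $|G|/|C_G(h,z)|$ elements, which gives the first formula. For the second, take the representatives $(h,z)$ with $z\in\rCl(G)$ and $h\in\rCl(C_G(z))$. Then use \eqref{eq:Xi} and the equality $|z^{C_G(h)}|\,|C_G(h,z)|=|C_G(g)|$, valid for $h\in g^G$.
\end{proof}

\section{Rationality and $FSZ$-groups}\label{sec:rat}

Following \cite{IMM}, one calls $G$ an $FSZ_m$-group if all $m$-th indicators for $D(G)$ are integers. Indicators are algebraic integers \cite{KSZ}, so this asks that they be rational.

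Fix $m\geq1$ and a common multiple $n$ of $m$ and $\exp(G)$. For $r$ coprime to $n$, let $\sigma_r$ be the automorphism $\zeta_n\mapsto\zeta_n^r$ of $\QQ(\zeta_n)$, so that $\sigma_r\chi(x)=\chi(x^r)$ for characters $\chi$. The permutation $x\mapsto x^r$ of $G$ maps the $m$-th roots of $z$ onto those of $z^r$, and $C_G(z^r)=C_G(z)$. Thus $\chi(R_m^{z^r})=\sigma_r\chi(R_m^z)$. Since $\sigma_r$ commutes with complex conjugation, \eqref{eq:beta} gives
\begin{equation}\label{eq:galois}
\beta_m(z^r,\chi)=\sigma_r\beta_m(z,\chi).
\end{equation}

In the next statement, the equivalence of (1) and (2) is the argument of \cite[Cor.~3.2]{IMM}, and the conclusion is the criterion \cite[Prop.~8.4]{Sch}.

\begin{Prop}\label{prop:rat}
For $r$ coprime to $n$, the following are equivalent:
\begin{enumerate}
\item $\sigma_r$ fixes all $\nu_m(g,\eta)$.
\item $\gamma_m^{z^r}=\gamma_m^z$ for all $z\in G$.
\item $\sigma_r$ fixes all $\beta_m(z,\chi)$.
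\end{enumerate}
Hence the $m$-th indicators lie in a given field $\QQ(\zeta_d)$ if and only if all $\beta_m(z,\chi)$ do. In particular, $G$ is $FSZ_m$ if and only if all $\beta_m(z,\chi)$ are rational.
\end{Prop}

\begin{proof}
By \eqref{eq:galois} and the linear independence of characters, (2) is equivalent to (3). Next, substitute $z^r$ for $z$ in \eqref{eq:main}, and subtract the result of applying $\sigma_r$ to \eqref{eq:main}. This gives
\[
\nu_m(g,\eta)-\sigma_r\nu_m(g,\eta)=\frac1{|C_G(g)|}\sum_{z\in C_G(g)}\bigl(\gamma_m^{z^r}(g)-\gamma_m^z(g)\bigr)\,\sigma_r\eta(z).
\]
The bracket is a class function of $z\in C_G(g)$, and $\sigma_r\eta$ runs through $\Irr(C_G(g))$ as $\eta$ does. So (1) is equivalent to (2). By Galois theory, the two families of numbers generate the same field.
\end{proof}

The restriction that shortens this test in practice \cite[Lem.~8.6]{Sch} can also be read off from the sum of the roots.

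\begin{Cor}
The real number $\beta_m(z,\chi)$ lies in $\QQ(\zeta_d)$ for $d=\gcd(m,o(z))$. It is therefore rational if $d\in\{1,2,3,4,6\}$.
\end{Cor}

\begin{proof}
Let $r$ be coprime to $n$. If $r\equiv1\bmod o(z)$, then $z^r=z$. If $r=1+km$, then $x^r=z^kx$ for each root $x$ of $z$, so $R_m^{z^r}=z^kR_m^z$; and the central element $z$ acts by a root of unity. In both cases $|\chi(R_m^{z^r})|=|\chi(R_m^z)|$. By \eqref{eq:beta} and \eqref{eq:galois}, $\beta_m(z,\chi)$ lies in $\QQ(\zeta_{o(z)})\cap\QQ(\zeta_m)=\QQ(\zeta_d)$.
\end{proof}

\section{The group $G_2(5)$}\label{sec:G2}

Now let $G=G_2(5)$, with short simple root $\alpha_1$, long simple root $\alpha_2$, and root elements $u_\rho(t)$ for $t\in\FF_5$. The only root of height at least five is $\theta=3\alpha_1+2\alpha_2$. We use two standard facts about Chevalley groups; see \cite[Chs.~5 and~8]{Ca} and \cite[\S\S2--3]{St}.

\begin{enumerate}
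\item[(a)] The products $\prod_{\rho>0}u_\rho(t_\rho)$, taken in a fixed order, form a Sylow $5$-subgroup $U$ of order $5^6$, which is normal in the Borel subgroup $B$. A subgroup strictly containing $B$ is parabolic, and so contains $u_{-\alpha_1}(1)$ or $u_{-\alpha_2}(1)$.
\item[(b)] $G$ acts faithfully on $\FF_5^7$, with basis vectors $v_1,\dots,v_7$ of weights
\[
2\alpha_1+\alpha_2,\quad \alpha_1+\alpha_2,\quad \alpha_1,\quad 0,\quad -\alpha_1,\quad -\alpha_1-\alpha_2,\quad -2\alpha_1-\alpha_2 .
\]
Here $B$ is upper triangular and $u_\rho(t)=1+tX_\rho+\frac12t^2X_\rho^2$. The $(i,j)$ entry of $X_\rho$ is nonzero exactly when the weight of $v_i$ minus that of $v_j$ is $\rho$. (The nonzero entries are $\pm1$ or $\pm2$; we will not need their values.)
\end{enumerate}

The weight of $v_i$ has height $4-i$. So for a positive root $\rho$ of height $k$, the matrix $X_\rho$ is nonzero and supported on the $k$-th superdiagonal, and different roots occupy different positions. Consequently, if $k$ is the least height of a root with $t_\rho\neq0$, then the first nonzero superdiagonal of $\prod u_\rho(t_\rho)$ is the $k$-th, and it equals $\sum_{\operatorname{ht}\rho=k}t_\rho X_\rho$. In particular, the first superdiagonal of $x\in U$ has the form $aX_{\alpha_1}+bX_{\alpha_2}$, and $\pi(x)=(a,b)$ defines a surjective homomorphism $U\to\FF_5^2$. We put
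\[
g=u_{\alpha_1}(1)\,u_{\alpha_2}(1),\qquad z=g^5 .
\]

\begin{Lem}\label{lem:power}
We have $z=1+\kappa X_\theta$ with $\kappa\neq0$. If $x\in U$ and $\pi(x)=(a,b)$, then $x^5=z^{a^3b^2}$.
\end{Lem}

\begin{proof}
In characteristic five, $x^5=1+(x-1)^5$. The first four superdiagonals of this element of $U$ vanish, so $x^5=u_\theta(t)=1+tX_\theta$ for some $t$. The $(1,6)$ entry of $(x-1)^5$ is the product of the entries of $x$ in positions $(1,2),\dots,(5,6)$. These are fixed nonzero multiples of $a,b,a,a,b$. Hence $t=\kappa a^3b^2$ with a constant $\kappa\neq0$, and $x=g$ gives $z=1+\kappa X_\theta$.
\end{proof}

\begin{Lem}\label{lem:inU}
If $t\in\FF_5^\times$ and $x\in G$ satisfies $x^5=(gx)^5=z^t$, then $x\in U$.
\end{Lem}

\begin{proof}
Both $x$ and $gx$ commute with $z^t$, so they preserve the image $W=\langle v_1,v_2\rangle$ of $X_\theta$. They are $5$-elements, hence unipotent, and so both have trace $2$ on $W$. Now $g$ acts on $W$ as $\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ with $c\neq0$. Thus
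\[
0=\tr_W(gx)-\tr_W(x)=c\,x_{21},
\]
and $x$ stabilizes the flag $\langle v_1\rangle\subset W$. The stabilizer of this flag contains $B$. It contains neither $u_{-\alpha_1}(1)$, which moves $v_1$ off its line, nor $u_{-\alpha_2}(1)$, which moves $v_2$ out of $W$. By (a) it equals $B$, and all $5$-elements of $B$ lie in $U$.
\end{proof}

\begin{Prop}
No group $H$ with $U\leq H\leq G_2(5)$ is $FSZ_5$. In particular, the double of $G_2(5)$ has a simple module with irrational fifth indicator, and so does the double of its Sylow $5$-subgroup.
\end{Prop}

\begin{proof}
Let $t\in\FF_5^\times$. The fibers of $\pi$ have $5^4$ elements. By the two lemmas, $\gamma_5^{z^t}(g)$, computed in $H$, is therefore $5^4$ times the number of pairs $(a,b)\in\FF_5^2$ with
\[
a^3b^2=(a+1)^3(b+1)^2=t .
\]
Cubing is inversion in $\FF_5^\times$, so these equations say that
\[
b\neq0,-1,\qquad b^2=ta,\qquad (b+1)^2=t(a+1).
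\]
Equivalently, $b\neq0,-1$, $a=b^2/t$ and $2b+1=t$. There is no solution for $t=\pm1$, and exactly one for $t=\pm2$. Hence
\[
\gamma_5^{z}(g)=0,\qquad \gamma_5^{z^2}(g)=625 .
\]
Condition (2) of Proposition~\ref{prop:rat} thus fails for any $r\equiv2\bmod5$ coprime to $n$, so $\sigma_r$ moves some fifth indicator.
\end{proof}

The numbers $0$ and $625$ are also the two counts returned by the GAP calculation in \cite[Thm.~4.1]{K1}.

\end{document}
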